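\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{On the lower bound for $k$-regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Call a continuous map $\RR^d\to\RR^N$ \emph{$k$-regular} if its values at any $k$ distinct points are linearly independent, and write $\alpha(k)$ for the binary digit sum of~$k$. The main theorem of the paper \emph{On highly regular embeddings} by Blagojevi\'c, L\"uck \& Ziegler asserts that such a map requires $N\geq d(k-\alpha(k))+\alpha(k)$. Its published proof is known to be invalid. We show that the theorem cannot be proved at full strength, because it is false:
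\begin{quote}
\emph{There is an explicit $4$-regular map $\RR^7\to\RR^{21}$, although the asserted bound is $N\geq 22$.}
\end{quote}
The verification takes one page and uses only quaternion arithmetic. For $k=4$ the bound fails in every dimension $d\equiv 3\pmod 4$ with $d\geq 7$.

We also give a short proof of the corrected lower bound of Blagojevi\'c, Cohen, Crabb, L\"uck \& Ziegler (2021). This bound agrees with the asserted one when $k\leq 3$, and when $d$ is a power of~$2$, where it is Chisholm's theorem (1979). The proof multiplies mapping degrees modulo~$2$, and the only cohomology ring in which it computes is that of a real projective space.
\end{abstract}

\maketitle

\section{Introduction and main results}

A continuous map $f\colon X\to\RR^N$ is \emph{$k$-regular} if $f(x_1),\dots,f(x_k)$ are linearly independent whenever $x_1,\dots,x_k\in X$ are distinct. The problem of finding the least possible $N$ goes back to Borsuk~\cite{borsuk}. Cohen \& Handel~\cite{cohen-handel} attacked it in 1978 for $X=\RR^2$ with Stiefel--Whitney classes of bundles over configuration spaces. A year later Chisholm~\cite{chisholm} used Dyer--Lashof operations to treat $X=\RR^d$ for $d$ a power of~$2$. Blagojevi\'c, L\"uck \& Ziegler~\cite[Theorem~2.1]{blz} stated that Chisholm's inequality holds in all dimensions. With $\alpha(k)$ the binary digit sum of $k$, their assertion reads:
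\begin{quote}
\emph{For all $d,k\geq1$, a $k$-regular map $\RR^d\to\RR^N$ can exist only if}
\begin{equation}\label{eq:claim}
N\geq d(k-\alpha(k))+\alpha(k).
\end{equation}
\end{quote}
The argument relied on a decomposition claimed by Hung~\cite[(4.7)]{hung}. Blagojevi\'c, Cohen, Crabb, L\"uck \& Ziegler~\cite{bcclz} later showed that this decomposition is incorrect, and they established a weaker inequality. As far as we know, the truth of~\eqref{eq:claim} itself had remained undecided.

\smallskip

For $k=4$ the inequality~\eqref{eq:claim} says that $N\geq 3d+1$. This is exactly the dimension reached by the construction of Buczy\'nski, Januszkiewicz, Jelisiejew \& Micha{\l}ek~\cite{bjjm}. In Theorems~\ref{thm:explicit} and~\ref{thm:family} we go below it:
\begin{quote}
\emph{There is a $4$-regular map $\RR^7\to\RR^{21}$. For every $d\geq 11$ with $d\equiv3\pmod 4$ there is a $4$-regular map $\RR^d\to\RR^{3d-1}$.}
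\end{quote}
Hence no proof of~\eqref{eq:claim} for all $d$ and $k$ exists, simple or otherwise.

\smallskip

What does admit a simple proof is the corrected inequality~\cite[Theorem~6.16]{bcclz}, which is our Theorem~\ref{thm:lower}. Here $\epsilon(k)\in\{0,1\}$ is the remainder of $k$ modulo~$2$.
\begin{quote}
\emph{If $d=2^t+e$ with $0\leq e<2^t$, then a $k$-regular map $\RR^d\to\RR^N$ can exist only if}
\[
N\geq 2^t(k-\alpha(k))+e(\alpha(k)-\epsilon(k))+\alpha(k).
\]
\end{quote}
The obstruction we use is that of Cohen \& Handel. We evaluate it on manifolds of configurations obtained by repeated doubling, as in the work of Hung~\cite{hung} and Karasev~\cite{karasev} and in~\cite{bcclz}. The simplification is to read the obstruction as a mapping degree. Degrees multiply under composition, so each doubling step reduces to one binomial coefficient. No homology operations or Dickson invariants are needed, and neither is the cohomology of configuration spaces, symmetric groups or wreath products. For $k=4$ and certain $d$, a different elementary proof was given by Frick \& Harrison~\cite{frick-harrison}.

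We do not determine all pairs $(d,k)$ for which~\eqref{eq:claim} holds, and we do not discuss the results of~\cite{blz} on skew embeddings.

\section{$4$-regular maps}

This section contains the counterexamples to~\eqref{eq:claim}. They are defined on the whole sphere $S^d$, so inverse stereographic projection turns them into $4$-regular maps on $\RR^d$. We write $\HH$ for the quaternions, with basis $1,\qi,\qj,\qk$, and $\Imag q=\frac12(q-\bar q)\in\Imag\HH\cong\RR^3$ for the imaginary part.

\begin{theorem}\label{thm:explicit}
Let $S^7$ be the unit sphere of $\HH^2$. The map $f\colon S^7\to\RR\times\HH^2\times(\Imag\HH)^4\cong\RR^{21}$ given by
\[
f(x,y)=\bigl(1,\ x,\ y,\ \bar x\qi x,\ \bar y\qi y,\ \bar x\qj x+2\Imag(\bar xy),\ \bar y\qj y+2\Imag(\bar x\qi y)\bigr)
\]
is $4$-regular. In particular, \eqref{eq:claim} is false for $d=7$ and $k=4$.
\end{theorem}

In higher dimensions a general position argument saves one more coordinate.

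\begin{theorem}\label{thm:family}
Let $d=4n-1$ with $n\geq3$. Then there is a $4$-regular map $S^d\to\RR^{3d-1}$.
\end{theorem}

\subsection{A bilinear criterion}

A bilinear map $B$ is \emph{nonsingular} if $B(v,w)=0$ implies $v=0$ or $w=0$. Hopf~\cite{hopf} used symmetric nonsingular maps to embed projective spaces, and Ghomi \& Tabachnikov~\cite{ghomi-tabachnikov} used them to produce totally skew embeddings $v\mapsto(v,B(v,v))$ of spheres. We borrow the latter construction and show that it also yields $4$-regular maps.

\begin{lemma}\label{lem:chords}
Let $B\colon\RR^{d+1}\times\RR^{d+1}\to\RR^m$ be a symmetric bilinear map such that $B(v,w)\neq0$ for all nonzero orthogonal vectors $v,w$. Then
\[
f\colon S^d\to\RR^{d+m+2},\qquad f(v)=(1,v,B(v,v)),
\]
is $4$-regular.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=1}^4\lambda_if(v_i)=0$ is a nontrivial relation, with $v_1,\dots,v_4\in S^d$ distinct. Then $\sum\lambda_i=0$ and $\sum\lambda_iv_i=0$. No point of the sphere is a convex combination of other points of the sphere, so two of the $\lambda_i$ are positive and two are negative. After renumbering and scaling,
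\begin{equation}\label{eq:relation}
\lambda f(v_1)+(1-\lambda)f(v_2)=\mu f(v_3)+(1-\mu)f(v_4),\qquad 0<\lambda,\mu<1.
\end{equation}
In particular, the chords $v_1v_2$ and $v_3v_4$ share the point
\[
c=\lambda v_1+(1-\lambda)v_2=\mu v_3+(1-\mu)v_4.
\]
Their directions are given by the nonzero vectors
\[
a=\sqrt{\lambda(1-\lambda)}\,(v_1-v_2),\qquad b=\sqrt{\mu(1-\mu)}\,(v_3-v_4).
\]
Every quadratic form $Q$, scalar or vector valued, satisfies
\begin{align*}
\lambda Q(v_1)+(1-\lambda)Q(v_2)&=Q(c)+Q(a),\\
\mu Q(v_3)+(1-\mu)Q(v_4)&=Q(c)+Q(b).
\end{align*}
The two left hand sides agree for $Q(v)=|v|^2$, where both equal $1$. By~\eqref{eq:relation} they also agree for $Q(v)=B(v,v)$. Hence $|a|=|b|$ and $B(a,a)=B(b,b)$, that is,
\[
\langle a+b,a-b\rangle=0\qquad\text{and}\qquad B(a+b,a-b)=0.
\]
The hypothesis on $B$ forces $a=\pm b$. So all four points lie on the line $c+\RR a$. This is impossible, since a line meets the sphere at most twice.
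\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

Multiplication of complex cubic polynomials is the classical symmetric nonsingular map $\RR^8\times\RR^8\to\RR^{14}$. We need to lower $14$ to $12$. The use of quaternions for such savings is in the tradition of Lam's constructions of nonsingular maps~\cite{lam}, in which symmetry is not required.

\begin{lemma}\label{lem:quaternions}
The real bilinear map $B\colon\HH^2\times\HH^2\to(\Imag\HH)^4\cong\RR^{12}$ whose components at $((x,y),(x',y'))$ are
\begin{align*}
B_1&=\Imag(\bar x\qi x'), & B_3&=\Imag(\bar x\qj x'+\bar xy'+\bar x'y),\\
B_2&=\Imag(\bar y\qi y'), & B_4&=\Imag(\bar y\qj y'+\bar x\qi y'+\bar x'\qi y)
\end{align*}
is symmetric and nonsingular.
\end{lemma}

\begin{proof}
For imaginary $q$ the conjugate of $\bar xqx'$ is $-\bar x'qx$, so $\Imag(\bar xqx')=\Imag(\bar x'qx)$. This gives the symmetry.

Now let $(x,y)\neq0$ and $B_1=B_2=B_3=B_4=0$. We must show that $x'=y'=0$. We use repeatedly that, for $z\neq0$, the quaternion $\bar zqz$ is real if and only if $q$ is real. For instance, if $x\neq0$ and $x'=px$, then $B_1=0$ says that $\qi p$ is real. Thus
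\begin{align*}
x\neq0\ &\Longrightarrow\ x'=a\qi x\text{ for some }a\in\RR,\\
y\neq0\ &\Longrightarrow\ y'=b\qi y\text{ for some }b\in\RR,
\end{align*}
where the second line follows in the same way from $B_2=0$.

\smallskip\noindent
\textbf{Case 1: $y=0$.} Write $y'=sx$ with $s\in\HH$. From $B_4=\Imag(\bar x\qi sx)=0$ we get $s\in\RR\qi$. From $B_3=\Imag(\bar x(-a\qk+s)x)=0$ we then get $a=s=0$.

\smallskip\noindent
\textbf{Case 2: $x=0$.} Write $x'=sy$ with $s\in\HH$. From $B_3=\Imag(\bar y\bar sy)=0$ we get $s\in\RR$. From $B_4=\Imag(\bar y(-b\qk+s\qi)y)=0$ we then get $b=s=0$.

\smallskip\noindent
\textbf{Case 3: $x\neq0$ and $y\neq0$.} Write $y=rx$ with $r\neq0$. Since $\bar x'=-a\bar x\qi$ and $\bar x=\bar y\,r/|r|^2$, we have
\begin{align*}
B_3&=\Imag\Bigl(\bar x\,\bigl(-a\qk+(b-a)\,\qi r\bigr)\,x\Bigr),\\
B_4&=\Imag\Bigl(\bar y\,\bigl(-b\qk+(a-b)\,r/|r|^2\bigr)\,y\Bigr).
\end{align*}
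Both middle factors must be real. If $a\neq b$, then both $\qi r$ and $r$ lie in $\RR+\RR\qk$. But $\qi(\RR+\RR\qk)=\RR\qi+\RR\qj$, so $r=0$, a contradiction. Hence $a=b$. Then $a\qk$ is real, so $a=b=0$.
\end{proof}

The map in Theorem~\ref{thm:explicit} is $v\mapsto(1,v,B(v,v))$ for this $B$, so it is $4$-regular by Lemma~\ref{lem:chords}. Its target has dimension $1+8+12=21$, whereas~\eqref{eq:claim} demands $7\cdot(4-1)+1=22$. Theorem~\ref{thm:explicit} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:family}}

Identify $\RR^{d+1}$ with the space $\HH^n$ of column vectors, and write $^*$ for the conjugate transpose. Let $P$ be the real vector space of all tuples
\[
p=(A_1,\dots,A_{2n},H_1,\dots,H_{2n-5})
\]
of quaternionic $n\times n$ matrices with $A_r^*=-A_r$ and $H_s^*=H_s$. Each $p\in P$ defines a symmetric real bilinear map
\[
B_p(v,w)=\bigl((\Imag v^*A_rw)_r,\ (\Real v^*H_sw)_s\bigr)\in\RR^{6n}\times\RR^{2n-5}=\RR^{8n-5}.
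\]
Let $Y$ be the manifold of orthonormal pairs $(v,w)$ in $\RR^{4n}$, which has dimension $8n-3$. Since $d+(8n-5)+2=3d-1$, by Lemma~\ref{lem:chords} it suffices to find $p$ such that $B_p$ has no zero on~$Y$.

Split $Y$ into the closed submanifold
\[
Y_1=\{(v,vc): |v|=1,\ c\in\Imag\HH,\ |c|=1\}
\]
of dimension $4n+1$ and its open complement $Y_0$. On each piece the linear map $p\mapsto B_p(v,w)$ has constant rank:
\begin{itemize}
\item On $Y_0$ the vectors $v,w$ are linearly independent over $\HH$. So for every $q\in\HH$ there is a matrix $C$ with $v^*Cw=q$ and $w^*Cv=0$, and then $v^*(C\pm C^*)w=q$. The rank is therefore $8n-5$.
\item On $Y_1$ we have $\Real(v^*H_svc)=0$, while $\Imag(v^*A_rvc)$ is the cross product of $v^*A_rv\in\Imag\HH$ with $c$. The choice $A_r=vqv^*$ gives $v^*A_rv$ any prescribed value $q\in\Imag\HH$. The rank is therefore $2\cdot2n=4n$.
\end{itemize}
Consequently
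\[
Z_i=\{(v,w,p)\in Y_i\times P: B_p(v,w)=0\}
\]
is a smooth vector bundle over $Y_i$, with $\dim Z_0=\dim P+2$ and $\dim Z_1=\dim P+1$. By Sard's theorem the two projections $Z_i\to P$ have a common regular value $p$. For this $p$, the zero set of $B_p$ in each $Y_i$ is empty or a submanifold of dimension at most~$2$.

On the other hand, the unit quaternions $g$ act freely on $Y_0$ and on $Y_1$ by $(v,w)\mapsto(vg,wg)$. They preserve the zero set of $B_p$, because $(vg)^*C(wg)=\bar g(v^*Cw)g$ for every matrix $C$. A nonempty zero set would thus contain a $3$-dimensional orbit. Hence both zero sets are empty. \qed

\section{$k$-regular maps}

In this section we prove the bound of~\cite[Theorem~6.16]{bcclz} by a degree argument.

\begin{theorem}\label{thm:lower}
Let $d,k\geq1$, and write $d=2^t+e$ with $0\leq e<2^t$. If there is a $k$-regular map $\RR^d\to\RR^N$, then
\[
N\geq 2^t(k-\alpha(k))+e(\alpha(k)-\epsilon(k))+\alpha(k).
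\]
\end{theorem}

The right hand side of~\eqref{eq:claim} exceeds this bound by $e(k-2\alpha(k)+\epsilon(k))$. The difference vanishes for $e=0$ and for $k\leq3$, which gives the following.

\begin{corollary}
The inequality~\eqref{eq:claim} holds for all $k$ if $d$ is a power of $2$, and for all $d$ if $k\leq3$.
\end{corollary}

\subsection{A degree criterion}

All degrees and cohomology groups are taken modulo $2$. Recall that a proper map between manifolds of the same dimension, without boundary and with connected target, has a degree. For a smooth map this is the parity of the preimage of any regular value. The degree is invariant under proper homotopy, is multiplicative under composition, and vanishes for maps that are not surjective.

From now on a \emph{bundle} is a smooth real vector bundle $E$ over a closed manifold, and $\dim E$ is the dimension of its \emph{total space}. A \emph{monomorphism} $E\to\RR^N$ is a continuous map that is linear and injective on each fiber. It is proper, since the base is compact. We write $\overline w(E)=w(E)^{-1}$ for the total dual Stiefel--Whitney class. The next lemma is a standard geometric description of its top component.

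\begin{lemma}\label{lem:degree}
Let $E$ be a bundle over an $n$-manifold $M$, and let $D=\dim E$. Then smooth monomorphisms $E\to\RR^D$ exist, and every monomorphism $E\to\RR^D$ has degree $\langle\overline w_n(E),[M]\rangle$.
\end{lemma}

\begin{proof}
Start with a smooth monomorphism $E\to\RR^L$ for some large $L$. If $L>D$, its image has measure zero, and projecting along a vector outside the image gives a monomorphism to $\RR^{L-1}$. Repeating this proves the existence.

Any monomorphism $\varphi\colon E\to\RR^D$ is homotopic through monomorphisms to a smooth one, so we may assume that $\varphi$ is smooth. It identifies $E$ with a subbundle of $M\times\RR^D$. The quotient bundle $E'$ has rank $n$, and $w(E')=\overline w(E)$. If $y$ is a regular value of $\varphi$, then $M\times\{y\}$ is transverse to $E$ in $M\times\RR^D$. So $y$ defines a section of $E'$ that is transverse to the zero section and whose zeros correspond bijectively to the points of $\varphi^{-1}(y)$. The parity of their number is $\langle w_n(E'),[M]\rangle$.
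\end{proof}

\begin{definition}[Odd bundles]
A bundle $E$ is \textbf{odd} if one, and hence every, monomorphism $E\to\RR^{\dim E}$ has degree~$1$.
\end{definition}

\begin{lemma}\label{lem:criterion}\
\begin{enumerate}[\rm (1)]
\item If $E$ is odd and there is a monomorphism $E\to\RR^N$, then $N\geq\dim E$.
\item A Cartesian product of odd bundles is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the composite $E\to\RR^N\subset\RR^{\dim E}$ would be a monomorphism that is not surjective, and so would have degree $0$.

(2) The product of monomorphisms of degree $1$ is a monomorphism of degree~$1$.
\end{proof}

\subsection{Doubling}

For a manifold $X$ and $s\geq0$ put
\[
\Gamma_sX=(S^s\times X\times X)\big/\bigl((u,a,b)\sim(-u,b,a)\bigr).
\]
This is the classical quadratic construction. If $E$ is a bundle over $M$, then $\Gamma_sE$ is a bundle over $\Gamma_sM$, with $\dim\Gamma_sE=2\dim E+s$.

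\begin{lemma}\label{lem:doubling}
Let $E$ be an odd bundle with $\dim E=D$. If the coefficient of $x^s$ in $(1+x)^{-D}\in\FF_2[[x]]$ is $1$, then $\Gamma_sE$ is odd.
\end{lemma}

\begin{proof}
First regard $\RR^D$ as a bundle over a point. In the coordinates $a+b$ and $a-b$, the bundle $\Gamma_s\RR^D$ over $\RP^s$ is the sum of $D$ trivial and $D$ tautological line bundles. Its dual Stiefel--Whitney class is $(1+x)^{-D}\in H^*(\RP^s)=\FF_2[x]/(x^{s+1})$. By Lemma~\ref{lem:degree} and the hypothesis, there is a monomorphism $\psi\colon\Gamma_s\RR^D\to\RR^{2D+s}$ of degree~$1$.

Next take a smooth monomorphism $\varphi\colon E\to\RR^D$ and a regular value $y$ of $\varphi$. The number $|\varphi^{-1}(y)|$ is odd. The proper map
\[
\Gamma_s\varphi\colon\Gamma_sE\to\Gamma_s\RR^D,\qquad[u,a,b]\mapsto[u,\varphi(a),\varphi(b)],
\]
has $[u,y,y]$ as a regular value with $|\varphi^{-1}(y)|^2$ preimages, so its degree is $1$. It maps fibers linearly and injectively to fibers. Hence $\psi\circ\Gamma_s\varphi$ is a monomorphism of degree~$1$.
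\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $s=2^{t+1}-d-1$, so that $0\leq s\leq d-1$. Define bundles $E_m$ over manifolds $M_m$ by
\[
E_0=\RR\ \text{(over a point)},\qquad E_1=\Gamma_{d-1}E_0,\qquad E_{m+1}=\Gamma_sE_m\quad(m\geq1).
\]
Then $\dim E_0=1$, and induction gives
\begin{equation}\label{eq:dim}
\dim E_m=2^t(2^m-2)+d+1=2^t(2^m-1)+e+1\qquad(m\geq1).
\end{equation}

\smallskip\noindent
\textbf{Step 1.} \emph{All $E_m$ are odd.} This is clear for $E_0$. For $E_1$ it follows from Lemma~\ref{lem:doubling}, since every coefficient of $(1+x)^{-1}$ is $1$. For $m\geq1$, equation~\eqref{eq:dim} shows that $-\dim E_m\equiv s\pmod{2^{t+1}}$. As $(1+x)^{2^{t+1}}=1+x^{2^{t+1}}$, we get
\[
(1+x)^{-\dim E_m}\equiv(1+x)^s\pmod{x^{2^{t+1}}}.
\]
Since $s<2^{t+1}$, the coefficient of $x^s$ on the left is $1$. By Lemma~\ref{lem:doubling}, if $E_m$ is odd, then so is $E_{m+1}$.

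\smallskip\noindent
\textbf{Step 2.} \emph{The manifold $M_m$ parametrizes sets of $2^m$ points.} View $S^s\subseteq S^{d-1}$ as unit spheres in $\RR^d$. To each $p\in M_m$ we assign, continuously in $p$, a set $X(p)$ of $2^m$ points in the open ball of radius $2$ about the origin. For the point $M_0$ take the set $\{0\}$, and for $[u,p,q]\in M_{m+1}$ take
\[
X([u,p,q])=\bigl(u+\tfrac12X(p)\bigr)\cup\bigl(-u+\tfrac12X(q)\bigr).
\]
The two parts are disjoint, because they lie in the open unit balls about $u$ and $-u$. The fiber of $E_{m+1}$ over $[u,p,q]$ is the direct sum of the fibers of $E_m$ over $p$ and $q$. By induction, the fiber of $E_m$ over $p$ is therefore the space of formal real linear combinations $\sum_{z\in X(p)}\lambda_z[z]$.

\smallskip\noindent
\textbf{Step 3.} \emph{Conclusion.} Let $k=2^{m_1}+\dots+2^{m_{\alpha(k)}}$ be the binary expansion of $k$. By Step~1 and Lemma~\ref{lem:criterion}(2), the bundle $E=E_{m_1}\times\dots\times E_{m_{\alpha(k)}}$ is odd. Translate the point sets belonging to the different factors into pairwise disjoint balls. Each fiber of $E$ then consists of the formal linear combinations of $k$ distinct points of $\RR^d$. Thus a $k$-regular map $f\colon\RR^d\to\RR^N$ defines a monomorphism
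\[
E\to\RR^N,\qquad\sum\lambda_z[z]\mapsto\sum\lambda_zf(z).
\]
Exactly $\alpha(k)-\epsilon(k)$ of the exponents $m_i$ are positive. So Lemma~\ref{lem:criterion}(1) and~\eqref{eq:dim} give
\[
N\geq\dim E=2^t(k-\alpha(k))+e(\alpha(k)-\epsilon(k))+\alpha(k),
\]
as claimed. \qed

\begin{remark}
To reach~\eqref{eq:claim} in this way one would have to use the full sphere $S^{d-1}$ at every doubling. Already in passing from two points to four, the coefficient in Lemma~\ref{lem:doubling} would then be $\binom{2d-1}{d-1}$, which is odd only if $d$ is a power of $2$. Theorems~\ref{thm:explicit} and~\ref{thm:family} show that for infinitely many $d$ some loss at this step is unavoidable, whatever the method.
\end{remark}

\end{document}
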